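\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Minimal charge of fluxes on even lattices]{Minimal charge of fluxes on even lattices: the tadpole problem in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{step}{Step}
\newtheorem*{tadpole}{Lattice tadpole problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
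\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Qmin}{Q_{\min}}
\newcommand{\Qgen}{Q_{\mathrm{gen}}}

\begin{document}

\begin{abstract}
Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust attached to an even lattice of rank $D$ the least charge of a flux that fixes all moduli at a smooth point. As a model for their tadpole conjecture, they proposed that this charge always grows like $D$. We determine its behavior for the even unimodular lattices of signature $(3,D-3)$. The proposal fails as stated: the least charge equals $4$ whenever $D>22$. Linear growth is restored when the moduli are required to be fixed at a generic point. The least charge is then $(\lambda/2+o(1))D$, where $\lambda$ is the Schur--Siegel--Smyth trace constant, so the charge per modulus tends to a limit strictly between $1/4$ and $1/3$. The same asymptotic formula holds for even unimodular lattices of signature $(p,D-p)$ for each fixed $p\geq 2$, and for even lattices of bounded determinant when $p\geq 3$.
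\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Self-dual classes and the tadpole conjecture}
An integral class in the middle cohomology of a Calabi--Yau fourfold is self-dual along a certain locus in the moduli space. In string theory the class is called a flux, half of its self-intersection is its charge, and the flux stabilizes all moduli when the locus is a point. The \emph{tadpole conjecture} of Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust \cite{BBGL1} predicts that the charge needed to stabilize a large number of moduli at a generic point grows at least linearly with that number. Its refined form predicts a slope larger than $1/3$. The slope matters because the charge permitted by tadpole cancellation grows with slope $1/4$.

The conjecture has been examined near the boundary of the moduli space in \cite{GGHHP} and in its interior in \cite{LW}. Its first test case was a product of two K3 surfaces, where it becomes a question about integer matrices by the work of Braun--Hebecker--L\"udeling--Valandro \cite{BHLV}. For K3 surfaces of Picard number $20$, see also \cite{AK} and \cite{BFGLP}.

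\subsection{Beyond the K3 lattice}
A single lattice cannot detect a rate of growth. For this reason the matrix problem is extended in \cite[\S 2.2]{BBGL2} to an arbitrary even lattice $\Lambda$ of signature $(p,D-p)$. A \emph{flux} on $\Lambda$ is an element $G\in\Lambda\otimes\Lambda$, viewed as an endomorphism of $\Lambda$ by $(a\otimes b)(x)=(b,x)a$. With $G^\dagger$ its adjoint, the \emph{charge} of $G$ is
\[
Q(G)=\tfrac12\tr(G^\dagger G).
\]

\begin{definition}\label{def:flux}
A flux $G$ is \emph{stabilizing} if $G^\dagger G$ and $GG^\dagger$ are diagonalizable over $\RR$ with non-negative eigenvalues, and all of their eigenspaces are definite. We then write $\Sigma$ and $\widetilde\Sigma$ for the sums of the positive definite eigenspaces of these two operators. A stabilizing flux is called
\begin{enumerate}
\item \emph{smooth} if no vector of square $-2$ in $\Lambda$ is orthogonal to $\Sigma$ or to $\widetilde\Sigma$;
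\item \emph{generic} if no non-zero vector of $\Lambda$ is orthogonal to $\Sigma$ or to $\widetilde\Sigma$.
\end{enumerate}
Let $\Qmin(\Lambda)\leq\Qgen(\Lambda)$ be the least charges of a smooth and of a generic flux.
\end{definition}

The subspaces $\Sigma$ and $\widetilde\Sigma$ are points of the Grassmannian of positive $p$-planes in $\Lambda_\RR$. Its dimension $p(D-p)$ plays the role of the number of moduli, and is $57$ for the K3 lattice. The invariant $\Qmin$ is the one defined in \cite{BBGL2}. The variant $\Qgen$ is introduced here: it asks both points to avoid all the walls defined by lattice vectors. As observed in loc.~cit., this is the typical situation for a stabilizing flux.

\begin{tadpole}
How does the least charge needed to stabilize all moduli grow with the rank $D$ of the lattice? If the growth is linear, what is the slope?
\end{tadpole}

Computer searches on fifteen lattices of rank at most $22$ are reported in \cite[Table 1]{BBGL2}. They give upper bounds for $\Qmin$ that are close to $D$. On this basis the authors suggest that
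\begin{equation}\label{eq:conj}
\Qmin(\Lambda)\sim D
\end{equation}
holds universally; see \cite[(20)]{BBGL2}. We are not aware of an earlier result on this problem in unbounded rank.

\subsection{Main results}
The answer involves the \emph{Schur--Siegel--Smyth constant}
\[
\lambda=\liminf_{\alpha}\frac{\Tr(\alpha)}{\deg(\alpha)},
\]
where $\alpha$ runs through the totally positive algebraic integers. It was long expected that $\lambda=2$, until Smith \cite{Smith} proved that $\lambda<1.8984$. By Orloski--Talebizadeh Sardari--Smith \cite{OSS} and Orloski--Talebizadeh Sardari \cite{OS},
\begin{equation}\label{eq:lambda}
1.80203\leq\lambda\leq 1.8216;
\end{equation}
the lower bound is raised to $1.80220$ in \cite{NG}.

Our first result identifies the slope for generic fluxes.

\begin{theorem}\label{thm:generic}
Let $\Lambda$ run through a sequence of even lattices of signature $(p,D-p)$ with $D\to\infty$. Assume one of the following:
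\begin{enumerate}
\item $\Lambda$ is unimodular, $p\geq 2$ and $p=o(D)$;
\item $p\geq 3$, and both $p$ and $|\det\Lambda|$ are bounded.
\end{enumerate}
Then
\[
\Qgen(\Lambda)=\Bigl(\frac{\lambda}{2}+o(1)\Bigr)D.
\]
\end{theorem}

The lower bound is valid for all even lattices with $p=o(D)$. It is proved in a more precise form in Proposition~\ref{prop:lower}. Most of the paper is devoted to the upper bound.

Write $\II_{p,q}$ for the indefinite even unimodular lattice of signature $(p,q)$, so that the K3 lattice is $\II_{3,19}$. Combining Theorem~\ref{thm:generic} with \eqref{eq:lambda}, we obtain the charge per modulus in the series to which the K3 lattice belongs.

\begin{corollary}\label{cor:slope}
As $q\to\infty$ with $q\equiv3\pmod 8$,
\[
\frac{\Qgen(\II_{3,q})}{3q}\longrightarrow\frac{\lambda}{6}\in[0.3003,\,0.3036].
\]
In particular, the limit is larger than $1/4$ and smaller than $1/3$.
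\end{corollary}

For generic fluxes on these lattices, the analogue of the tadpole conjecture is therefore true, and the analogue of its refined form is false. Our second result shows that smoothness alone forces no growth at all. It computes $\Qmin$ for every member of the series beyond the K3 lattice.

\begin{theorem}\label{thm:smooth}
For every $q\geq 27$ with $q\equiv 3\pmod 8$, we have
\[
\Qmin(\II_{3,q})=4.
\]
Hence \eqref{eq:conj} is false, even when it is read only as a linear lower bound.
\end{theorem}

\begin{remark}
We comment on the scope of these statements.
\begin{enumerate}[(a)]
\item They concern the lattice problem of \cite{BBGL2}. We do not claim that the lattices of large rank come from Calabi--Yau fourfolds, and the tadpole conjecture for fourfolds is not decided here.
\item The proof of Theorem~\ref{thm:generic} uses only the definition of $\lambda$, whose exact value is unknown. The theorem shows that finding the slope is equivalent to solving the Schur--Siegel--Smyth trace problem.
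\item For $p=1$ we prove only the lower bound.
\end{enumerate}
\end{remark}

The last point is related to the class group obstruction explained below, and it leaves the following open.

\begin{question}
Is $\Qgen(\II_{1,q})=(\lambda/2+o(1))q$?
\end{question}

\subsection{Strategy of proof}
The eigenvalues of $G^\dagger G$ are algebraic integers. If $G$ is generic, they fall into at most $p$ Galois orbits, and the lower bound follows. For the upper bound we start from a totally positive algebraic integer $\alpha$ of small trace and try to realize it as $G^\dagger G$. There are two obstructions.
\begin{enumerate}
\item Multiplication by $\alpha$ has to preserve an even unimodular lattice with very few positive directions. For a lattice of rank one over $K=\QQ(\alpha)$, this depends on the narrow class group of $K$, which we cannot control.
\item The form twisted by $\alpha$ has to embed into the same unimodular lattice. This imposes conditions at the primes dividing $\alpha$.
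\end{enumerate}
We remove the first obstruction by arranging that $\sqrt3\in K$ and doubling the rank. The extension $K(i)/K$ is then unramified at all finite primes, and the class group contributes a single parity condition. We remove the second by arranging that $\alpha$ divides an integer of the form $1+36y^2$. The main step, Proposition~\ref{prop:alpha}, says that both requirements can be met without increasing the limiting mean trace.

Several ingredients come from earlier work. The use of the geometry of numbers to pass from a squarefree real-rooted integer polynomial to an irreducible one is due to Smith \cite{Smith}; see also \cite{OS}. Interlacing was used to build algebraic integers of small trace by McKee--Smyth \cite{MS}. The lattices are ideal lattices, as in Bayer-Fluckiger \cite{Bayer} and Gross--McMullen \cite{GM}.

\subsection*{Conventions}
Lattices are non-degenerate, and $U=\II_{1,1}$. We use freely that an even unimodular lattice of signature $(p,q)$ has $p\equiv q\pmod 8$, and that it is determined by $(p,q)$ when it is indefinite \cite[Chapter V]{Serre}. If $\Lambda$ is unimodular, then $\Lambda\otimes\Lambda=\End(\Lambda)$. For a monic polynomial $P$, the sum of its roots is denoted by $\tr P$. The polynomials of degree less than $m$ over a ring $R$ form the module $R[x]_{<m}$.

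\section{Fluxes on even lattices}

Throughout this section, $\Lambda$ is an even lattice of signature $(p,D-p)$. For a flux $G$ we put $N=G^\dagger G$ and $\widetilde N=GG^\dagger$.

\subsection{Basic constructions}

\begin{lemma}\label{lem:invertible}
Suppose that $N$ is diagonalizable over $\RR$ with positive eigenvalues and definite eigenspaces. Then $G$ is stabilizing. If moreover $\Sigma^\perp\cap\Lambda=0$, then $G$ is generic.
\end{lemma}

\begin{proof}
The map $G$ is invertible over $\QQ$, and $\widetilde N=GNG^{-1}$. Thus $G$ carries the $t$-eigenspace of $N$ onto that of $\widetilde N$, and multiplies the form on it by $t>0$. It follows that $G$ is stabilizing and that $\widetilde\Sigma^\perp=G(\Sigma^\perp)$.
\end{proof}

\begin{example}\label{ex:U}
In the standard isotropic basis of $U$, take
\[
G=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
G^\dagger=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
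N=\begin{pmatrix}3&4\\2&3\end{pmatrix}.
\]
The eigenvalues are $3\pm2\sqrt2$, with irrational eigenlines spanned by $(\pm\sqrt2,1)$. The first line is positive and the second is negative. The direct sum of $j$ copies of $G$ is therefore a generic flux of charge $3j$ on $U^{\oplus j}$.
\end{example}

\begin{lemma}\label{lem:sum}
Let $G_1$ and $G_2$ be generic fluxes on $\Lambda_1$ and $\Lambda_2$. If $G_1^\dagger G_1$ and $G_2^\dagger G_2$ have no common eigenvalue, then $G_1\oplus G_2$ is a generic flux on $\Lambda_1\oplus\Lambda_2$ of charge $Q(G_1)+Q(G_2)$.
\end{lemma}

\begin{proof}
The operators $G_i^\dagger G_i$ and $G_iG_i^\dagger$ have the same characteristic polynomial. So every eigenspace of $N$ or $\widetilde N$ lies in one of the two summands. Hence $G_1\oplus G_2$ is stabilizing, and $\Sigma^\perp$ and $\widetilde\Sigma^\perp$ are the direct sums of the corresponding spaces for $G_1$ and $G_2$.
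\end{proof}

\begin{lemma}\label{lem:exists}
If $p\geq1$, then $\Lambda$ carries a generic flux.
\end{lemma}

\begin{proof}
The self-adjoint operators on $\Lambda_\RR$ with $D$ distinct positive eigenvalues form a non-empty open subset of the space of all self-adjoint operators. The characteristic polynomial of the universal self-adjoint operator is irreducible, because the determinant of the universal symmetric matrix is irreducible. Hilbert subsets are dense for the real topology \cite[Chapter 9]{Lang}. Our open set therefore contains a rational operator $G$ with irreducible characteristic polynomial. After scaling, $G\in\Lambda\otimes\Lambda$.

The eigenspaces of $N=G^2$ are mutually orthogonal lines, so they are definite. The space $\Sigma^\perp\cap\Lambda_\QQ$ is a proper $G$-stable subspace of $\Lambda_\QQ$, hence zero. Lemma~\ref{lem:invertible} applies.
\end{proof}

\subsection{The lower bound}

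\begin{proposition}\label{prop:lower}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, with the following property. If $G$ is a stabilizing flux on $\Lambda$ and $\rho$ is the rank of $\Sigma^\perp\cap\Lambda$, then
\[
2Q(G)\geq(\lambda-\varepsilon)(D-\rho)-C_\varepsilon\,p.
\]
\end{proposition}

\begin{proof}
By the definition of $\lambda$, there is $C_\varepsilon\geq0$ such that
\begin{equation}\label{eq:factor}
\tr f\geq(\lambda-\varepsilon)\deg f-C_\varepsilon
\end{equation}
for every monic irreducible $f\in\ZZ[x]$ whose roots are real and non-negative.

The sublattice $\Sigma^\perp\cap\Lambda$ is negative definite and $N$-stable. Its orthogonal complement $V\subset\Lambda_\QQ$ is $N$-stable of dimension $D-\rho$, and $V\cap\Sigma^\perp=0$. Factor the characteristic polynomial of $N|_V$ as $\prod_j f_j^{e_j}$ with distinct monic irreducible $f_j$. Since $N$ preserves $\Lambda$, the $f_j$ have integer coefficients.

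The rational subspace $\ker f_j(N|_V)$ is not contained in $\Sigma^\perp$. Over $\RR$ it is a sum of eigenspaces of $N|_V$, each of dimension $e_j$, and each contained in $\Sigma$ or in $\Sigma^\perp$. At least one of them therefore lies in $\Sigma$. This gives $\sum_je_j\leq p$. As all eigenvalues of $N$ are non-negative, $2Q(G)\geq\sum_je_j\tr f_j$, and \eqref{eq:factor} finishes the proof.
\end{proof}

\section{Totally positive algebraic integers with prescribed arithmetic}

The aim of this section is the following statement.

\begin{proposition}\label{prop:alpha}
For every sufficiently large integer $n$, there is a totally positive algebraic integer $\alpha$ of degree $2n$ such that
\begin{enumerate}
\item $\sqrt3\in\QQ(\alpha)$;
\item $\alpha$ divides $1+36y^2$ for some $y\in\ZZ$;
\item $\Tr(\alpha)\leq(\lambda+o(1))\,2n$ as $n\to\infty$.
\end{enumerate}
\end{proposition}

We call a monic real polynomial \emph{positive} if its roots are real, positive and simple.

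\subsection{Interlacing and rounding}
Let $R$ be a positive polynomial of degree $n$. For $h\in\RR[x]_{<n}$ we write
\[
\frac{h}{R}=\sum_{R(z)=0}\frac{a_z(h)}{x-z},\qquad a_z(h)=\frac{h(z)}{R'(z)}.
\]

\begin{lemma}\label{lem:interlace}
If $a_z(h)>0$ for every root $z$ of $R$, then $R-h$ is positive and
\[
\tr(R-h)=\tr R+\sum_za_z(h).
\]
\end{lemma}

\begin{proof}
The function $h/R$ decreases from $+\infty$ to $-\infty$ between consecutive roots of $R$, and from $+\infty$ to $0$ to the right of the largest root. It thus takes the value $1$ at $n$ distinct positive numbers. The formula holds because $\sum_z a_z(h)$ is the coefficient of $x^{n-1}$ in $h$.
\end{proof}

We shall use Banaszczyk's transference theorem \cite[Theorem 2.2]{Banaszczyk}: for a lattice $\Gamma$ in Euclidean space $\RR^m$, the covering radius of $\Gamma$ times the length of a shortest non-zero vector of the dual lattice $\Gamma^*$ is at most $m/2$.

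\begin{lemma}\label{lem:round}
Let $P\in\ZZ[x]$ be positive of degree $m$, with roots $x_1,\dots,x_m$. Every coset of $9\,\ZZ[x]_{<m}$ in $\RR[x]_{<m}$ contains a polynomial $u$ with
\begin{equation}\label{eq:small}
|u(x_i)|\leq5m\,|P'(x_i)|\qquad(1\leq i\leq m).
\end{equation}
\end{lemma}

\begin{proof}
Identify $\RR[x]_{<m}$ with $\RR^m$ by $u\mapsto(u(x_i)/P'(x_i))_i$, and let $\Gamma$ be the image of $\ZZ[x]_{<m}$. The sum $\sum_iu(x_i)w(x_i)/P'(x_i)$ is the coefficient of $x^{m-1}$ in the remainder of $uw$ modulo $P$. This pairing on $\ZZ[x]_{<m}$ is unimodular: in the basis of monomials its matrix has ones on the antidiagonal and zeros above it. Hence
\[
\Gamma^*=\{(w(x_i))_i : w\in\ZZ[x]_{<m}\}.
\]
For $w\neq0$, some $w(x_i)$ is a non-zero algebraic integer. Its conjugates are among the $w(x_j)$, so one of these has absolute value at least $1$. The covering radius of $9\Gamma$ is therefore at most $9m/2$.
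\end{proof}

\subsection{Deforming a positive polynomial}

\begin{proposition}\label{prop:deform}
There are absolute constants $m_0$ and $C$ with the following property. Let $P\in\ZZ[x]$ be positive of degree $m\geq m_0$ with $\tr P\leq2m$, and put $n=m+10$. Then there are $g_0,g_1\in\ZZ[x]$, with $g_0$ monic of degree $n$ and $\deg g_1\leq m$, such that
\begin{enumerate}
\item $g_0+tg_1$ is positive for every real $t$ with $|t|\leq2$;
\item $\tr g_0\leq\tr P+C\sqrt m$;
\item $g_0\equiv(x-1)^n+3x$ and $g_1\equiv x$ modulo $9$;
\item $g_1(0)=0$, and $(-1)^ng_0(0)=1+36y^2$ for some $y\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_m$ be the roots of $P$. Throughout the proof, $m$ is larger than a suitable absolute constant.

\begin{step}[1]
Adjoining ten large roots.
\end{step}

Put $A=\lceil2\sqrt m\,\rceil$. At most $2m/A\leq A/2$ roots of $P$ exceed $A$, and each root is at distance less than $1/2$ from at most one integer. We can therefore choose integers
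\[
c_j\in[2jA,(2j+1)A]\qquad(1\leq j\leq10)
\]
at distance at least $1/2$ from all the $x_i$. Let $W=\prod_j(x-c_j)$ and $R=PW$. Then $R$ is positive of degree $n$, and the residues $a_z$ below are taken with respect to it. The $c_j$ are at least $A$ apart, so
\begin{equation}\label{eq:W}
|W(x_i)|\geq\tfrac12(A/2)^9\geq\tfrac12m^{9/2},\qquad |W'(c_j)|\geq A^9.
\end{equation}

Suppose that $u\in\RR[x]_{<m}$ satisfies \eqref{eq:small}. The partial fraction expansion of $u/P$ gives $|u(c_j)/P(c_j)|\leq10m^2$. By \eqref{eq:W},
\[
\Bigl|\frac{u(x_i)}{R'(x_i)}\Bigr|\leq10m^{-7/2},\qquad
\Bigl|\frac{u(c_j)}{R'(c_j)}\Bigr|\leq\frac{10m^2}{A^9}\leq m^{-5/2}.
\]
Consequently
\begin{equation}\label{eq:error}
|a_z(xu)|\leq z/m^2\qquad\text{for every root $z$ of $R$.}
\end{equation}

\begin{step}[2]
A family of real perturbations.
\end{step}

Put $B=2+81\cdot21^9$. Let $w\in\RR[x]_{<9}$ have coefficients in $[0,9)$, and let $b\in[0,A^9]$. Define
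\[
h=\frac1m\,W\cdot(xP'-mP)+P\cdot(BW'+xw+b)\in\RR[x]_{<n}.
\]
Since $c_j\leq21A$, we have $|c_jw(c_j)+b|\leq(B-1)A^9$. Thus
\begin{equation}\label{eq:residues}
a_{x_i}(h)=\frac{x_i}{m},\qquad
a_{c_j}(h)=B+\frac{c_jw(c_j)+b}{W'(c_j)}\in[1,2B].
\end{equation}
As $c_j\leq m$, it follows that
\begin{equation}\label{eq:main}
a_z(h)\geq z/m\qquad\text{for every root $z$ of $R$.}
\end{equation}

\begin{step}[3]
Choice of the parameters.
\end{step}

Because $P$ is monic, there is a decomposition
\begin{equation}\label{eq:decomp}
\ZZ[x]_{<n}=\ZZ\ \oplus\ x\,\ZZ[x]_{<m}\ \oplus\ xP\,\ZZ[x]_{<9},
\end{equation}
and likewise over $\RR$. Let $h_0=R-(x-1)^n-3x\in\ZZ[x]_{<n}$. We treat the three components of $h-h_0$ in turn.

The term $bP$ has no component in the third summand, whereas $xPw$ lies in it. We may thus fix $w$, independently of $b$, so that the third component of $h-h_0$ lies in $9xP\,\ZZ[x]_{<9}$.

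Next consider
\[
X(b)=(-1)^n(R-h)(0)=|R(0)|\Bigl(1+\sum_z\frac{a_z(h)}{z}\Bigr).
\]
By \eqref{eq:residues}, the factor in parentheses lies between $1$ and $2+20B/A\leq 3$. Hence
\[
1\leq X(b)\leq3\,|P(0)|\,(21A)^{10}.
\]
The function $X$ is affine in $b$ with slope $\pm P(0)$, so its values fill an interval of length $|P(0)|A^9$. For any real $X\geq1$, the interval $[X,X+12\sqrt X+36]$ contains a number $1+36y^2$ with $y\in\ZZ$. Here $12\sqrt X+36=O(|P(0)|^{1/2}A^5)$ with an absolute constant, and $|P(0)|\geq1$. We can therefore fix $b$ with $X(b)=1+36y^2$. The first component of $h-h_0$ is then
\[
h(0)-R(0)+(-1)^n=-(-1)^n36y^2\in9\ZZ.
\]

Finally, Lemma~\ref{lem:round} provides $u_0\in\RR[x]_{<m}$ satisfying \eqref{eq:small} such that the second component of $h+xu_0-h_0$ lies in $9x\,\ZZ[x]_{<m}$. It also provides $u_1\in1+9\,\ZZ[x]_{<m}$ satisfying \eqref{eq:small}. Set
\[
g_0=R-h-xu_0,\qquad g_1=xu_1.
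\]
By construction $h+xu_0-h_0\in9\,\ZZ[x]$. So $g_0$ and $g_1$ have integer coefficients and satisfy (3) and (4).

For $|t|\leq2$, the estimates \eqref{eq:error} and \eqref{eq:main} give
\[
a_z(h+xu_0-txu_1)\geq z\Bigl(\frac1m-\frac3{m^2}\Bigr)>0.
\]
Lemma~\ref{lem:interlace} yields (1). Since $\deg(xu_0)<n-1$, the same lemma and \eqref{eq:residues} give
\[
\tr g_0=\tr(R-h)\leq\tr P+210A+2+20B,
\]
which proves (2).
\end{proof}

\subsection{Small trace in every degree}
The definition of $\lambda$ supplies polynomials of small trace only along some sequence of degrees, and we need all large degrees. Let $s(m)$ be the least trace of a positive polynomial of degree $m$ in $\ZZ[x]$. The numbers $2+2\cos(\pi j/(m+1))$, for $1\leq j\leq m$, are the roots of such a polynomial, so $s(m)\leq2m$.

\begin{lemma}\label{lem:limit}
We have $\limsup_{m\to\infty}s(m)/m\leq\lambda$.
\end{lemma}

\begin{proof}
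Let $a\geq b\geq m_0$. Apply Proposition~\ref{prop:deform} to a polynomial that realizes $s(a)$. By (3), the resulting $g_0$ is an Eisenstein polynomial at $3$ in the variable $x-1$. Being irreducible of degree $a+10>b$, it is coprime to a polynomial that realizes $s(b)$. Their product shows that
\[
s(a+b+10)\leq s(a)+s(b)+C\sqrt a.
\]
In terms of $\sigma(k)=s(k-10)$, we obtain
\begin{equation}\label{eq:subadd}
\sigma(k+l)\leq\sigma(k)+\sigma(l)+C\sqrt{k+l}\qquad(k,l\geq m_0+10).
\end{equation}

We conclude by the near-subadditivity argument of de Bruijn--Erd\H{o}s \cite{dBE}. Fix $k\geq m_0+10$. We claim that
\[
\sigma(jk)\leq j\sigma(k)+3C(j-\sqrt j)\sqrt k\qquad(j\geq1).
\]
This is trivial for $j=1$. For $j\geq2$, write $j=j_1+j_2$ with $j_1,j_2\geq j/3$. Then $\sqrt{j_1}+\sqrt{j_2}\geq\frac43\sqrt j$, and the claim follows from \eqref{eq:subadd} by induction. Every large integer has the form $jk+l$ with $k\leq l<2k$. One more application of \eqref{eq:subadd} gives
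\[
\limsup_{m\to\infty}\frac{s(m)}m\leq\frac{s(k-10)}k+\frac{3C}{\sqrt k}.
\]

Take distinct totally positive algebraic integers whose mean traces tend to $\lambda$. Their degrees tend to infinity, since only finitely many have bounded degree and trace. Letting $k-10$ run through these degrees proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:alpha}}
Apply Proposition~\ref{prop:deform} to a polynomial that realizes $s(n-10)$, and put
\[
g=g_0+\sqrt3\,g_1\in\ZZ[\sqrt3][x].
\]
We have $g\equiv(x-1)^n$ modulo $\sqrt3$ and $g(1)\equiv\sqrt3$ modulo $3$. By Eisenstein's criterion, $g$ is irreducible over $\QQ(\sqrt3)$. Let $\alpha$ be a root of $g$. The polynomial $g_1$ is non-zero of degree less than $n$, so $g_1(\alpha)\neq0$ and
\[
\sqrt3=-g_0(\alpha)/g_1(\alpha)\in\QQ(\alpha).
\]
Thus $\alpha$ has degree $2n$ and satisfies (1). Its conjugates are the roots of $g_0\pm\sqrt3g_1$, which are positive. Moreover $\alpha$ divides $g(0)=\pm(1+36y^2)$, which is (2). Finally,
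\[
\Tr(\alpha)=2\tr g_0\leq2s(n-10)+2C\sqrt n,
\]
and (3) follows from Lemma~\ref{lem:limit}. \qed

\section{Generic fluxes of small charge}

\subsection{Ideal lattices}
Let $L$ be a CM field with maximal totally real subfield $K$ of degree $d$, and assume that $L/K$ is unramified at all finite primes. The differents then satisfy $\fd_L=\fd_K\cO_L$. Given a fractional ideal $\fa$ of $L$ and $\beta\in K^\times$, denote by $(\fa,\beta)$ the group $\fa$ with the form
\[
(x,y)=\Tr_{L/\QQ}(\beta x\bar y).
\]
The decomposition $L\otimes\RR=\CC^d$ is orthogonal, and each factor is definite with the sign of $\beta$ at the corresponding place. The dual lattice is $\beta^{-1}\bar\fa^{-1}\fd_L^{-1}$. Hence $(\fa,\beta)$ is unimodular when
\begin{equation}\label{eq:unimodular}
\beta\,\fa\,\bar\fa=\fd_L^{-1}.
\end{equation}
In that case it is also even: for $x\in\fa$ we have $\beta x\bar x\in\fd_K^{-1}$ and $(x,x)=2\Tr_{K/\QQ}(\beta x\bar x)$.

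The next lemma is a standard application of class field theory; compare \cite{Bayer} and \cite{GM}.

\begin{lemma}\label{lem:ideal}
If $d\equiv2\pmod4$, there is a pair $(\fa,\beta)$ satisfying \eqref{eq:unimodular} with $\beta$ positive at exactly one real place. For this pair, $(\fa,\beta)\cong\II_{2,2d-2}$.
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of $L/K$ on the fractional ideals of $K$. By Artin reciprocity, $\chi((\beta))$ is the sign of $\Nm_{K/\QQ}(\beta)$, and the kernel of $\chi$ is generated by norms of ideals of $L$ and by principal ideals with a totally positive generator. Suppose that $\chi(\beta\fd_K)=1$. After multiplying $\beta$ by a totally positive element, we can then solve \eqref{eq:unimodular} for $\fa$.

If $\chi(\fd_K)=1$, this applies to $\beta=-1$. It produces a definite even unimodular lattice of rank $2d\equiv4\pmod8$, which is impossible. So $\chi(\fd_K)=-1$. Now take any $\beta$ that is positive at exactly one real place. As $d-1$ is odd, $\chi(\beta\fd_K)=1$, as required.
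\end{proof}

\subsection{From algebraic integers to fluxes}

\begin{proposition}\label{prop:flux}
Let $n$ be odd, and let $\alpha$ be a totally positive algebraic integer of degree $2n$ that satisfies (1) and (2) of Proposition~\ref{prop:alpha}. Then $\II_{2,4n-2}$ carries a generic flux $G$ of charge $\Tr(\alpha)$, and the eigenvalues of $G^\dagger G$ are the conjugates of $\alpha$.
\end{proposition}

\begin{proof}
Put $K=\QQ(\alpha)$ and $L=K(i)$. The extension $L/K$ is unramified at the finite primes not dividing $2$. Since $\sqrt3\in K$, we also have $L=K(\sqrt{-3})$, so it is unramified at the finite primes not dividing $3$. Lemma~\ref{lem:ideal}, with $d=2n$, gives a pair $(\fa,\beta)\cong\II_{2,4n-2}$.

Every prime divisor of $1+36y^2$ is congruent to $1$ modulo $4$. All primes of $K$ dividing $\alpha$ therefore split in $L$, and $\alpha\cO_L=\fb\bar\fb$ for an integral ideal $\fb$. The pair $(\fb^{-1}\fa,\alpha\beta)$ again satisfies \eqref{eq:unimodular}. It has the same signature as $(\fa,\beta)$, because $\alpha$ is totally positive. By the uniqueness of indefinite even unimodular lattices, there is an isometry of $\ZZ$-lattices
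\[
\varphi\colon(\fb^{-1}\fa,\alpha\beta)\xrightarrow{\ \sim\ }(\fa,\beta).
\]
Let $G$ be the restriction of $\varphi$ to $\fa\subset\fb^{-1}\fa$. This is an endomorphism of the unimodular lattice $(\fa,\beta)$, hence a flux. For $x,y\in\fa$,
\[
(Gx,Gy)=\Tr_{L/\QQ}(\alpha\beta x\bar y)=(\alpha x,y).
\]
Thus $G^\dagger G$ is multiplication by $\alpha$, and $Q(G)=\frac12\Tr_{L/\QQ}(\alpha)=\Tr(\alpha)$.

Since $\alpha$ generates $K$, the eigenspaces of $G^\dagger G$ are the factors of $L\otimes\RR=\CC^d$, and these are definite. The plane $\Sigma$ is the factor at which $\beta$ is positive. An element of $\fa$ orthogonal to $\Sigma$ vanishes under an embedding $L\to\CC$, so it is zero. By Lemma~\ref{lem:invertible}, $G$ is generic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
In both cases $p=o(D)$. Proposition~\ref{prop:lower} with $\rho=0$ gives $\Qgen(\Lambda)\geq(\lambda/2-o(1))D$.

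For the opposite inequality, we first find a decomposition
\begin{equation}\label{eq:split}
\Lambda\cong\II_{2,8k+2}\oplus\Lambda_0,\qquad k\to\infty,
\end{equation}
together with a generic flux $G_0$ on $\Lambda_0$ of charge $o(D)$, such that the eigenvalues of $G_0^\dagger G_0$ have bounded degree over $\QQ$.

In case (1), take $8k=D-2p$ and $\Lambda_0=U^{\oplus(p-2)}$, and use Example~\ref{ex:U}.

In case (2), the minimal number $\ell$ of generators of the discriminant group is bounded. By \cite[Corollary 1.13.5]{Nikulin}, an indefinite even lattice of rank at least $\ell+3$ splits off $U$. By the same result, it splits off $E_8(-1)$ if its rank is at least $\ell+9$ and its negative index is at least $8$. Split off $U$ twice from $\Lambda$. The complement still has positive index $p-2\geq1$, and we split off $E_8(-1)$ from it as often as possible. This gives \eqref{eq:split} with $\Lambda_0$ of bounded rank and determinant. Only finitely many lattices $\Lambda_0$ can occur, and we fix a generic flux on each of them by Lemma~\ref{lem:exists}.

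Now apply Propositions~\ref{prop:alpha} and~\ref{prop:flux} with $n=2k+1$. We obtain a generic flux $G$ on $\II_{2,8k+2}$ with
\[
Q(G)\leq(\lambda+o(1))(4k+2)\leq\Bigl(\frac\lambda2+o(1)\Bigr)D.
\]
The eigenvalues of $G^\dagger G$ have degree $4k+2$, so for large $k$ none of them is an eigenvalue of $G_0^\dagger G_0$. By Lemma~\ref{lem:sum}, $G\oplus G_0$ is a generic flux on $\Lambda$ of the required charge. \qed

\begin{example}
In small rank one can use roots of unity in place of Proposition~\ref{prop:alpha}. Let $\zeta$ be a primitive $66$th root of unity. The field $\QQ(\zeta)$ has degree $20$ and is unramified over its real subfield at all finite primes. Lemma~\ref{lem:ideal} realizes $\II_{2,18}$ as one of its ideal lattices; compare Kond\=o's K3 surface with an automorphism of order $66$ \cite{Kondo}. As in the proof of Proposition~\ref{prop:flux}, multiplication by $1+\zeta$ is a generic flux. Its charge is $20+\Tr(\zeta)=19$. Adding the flux of Example~\ref{ex:U}, we get $\Qgen(\II_{3,19})\leq22$. The least charge found on this lattice by the searches in \cite{BBGL1,BBGL2} is $25$.
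\end{example}

\section{Smooth fluxes and counter-examples}

In this section, $q\geq27$ and $q\equiv3\pmod8$. The two propositions below together prove Theorem~\ref{thm:smooth}.

\subsection{A smooth flux of charge four}
The construction rests on a theorem of Conway--Sloane \cite{CS}: a positive definite unimodular lattice of rank $q$ without vectors of square $1$ or $2$ exists if and only if $q\geq23$ and $q\neq25$.

\begin{proposition}
The lattice $\II_{3,q}$ carries a smooth flux of charge $4$.
\end{proposition}

\begin{proof}
Let $M$ be a lattice of rank $q$ as in the theorem just quoted. The lattice $I=\ZZ^3\oplus M(-1)$ is odd and unimodular. Let $I_0\subset I$ be the sublattice of vectors of even square, and let $c\in I$ be a characteristic vector. Then $(c,c)\equiv3-q\equiv0\pmod8$, so
\[
\Lambda=I_0\cup\bigl(\tfrac12c+I_0\bigr)
\]
is even and unimodular. Thus $\Lambda\cong\II_{3,q}$.

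Put $\Sigma=\ZZ^3\otimes\RR$. The coordinates of $c$ in $\ZZ^3$ are odd, so no vector of $\frac12c+I_0$ is orthogonal to $\Sigma$. Hence $\Sigma^\perp\cap\Lambda$ is contained in $M(-1)$ and has no vector of square $-2$. On the other hand, $\Sigma\cap\Lambda$ contains the even sublattice of $\ZZ^3$. This sublattice is isometric to
\[
A_3=\Bigl\{x\in\ZZ^4:\sum_i x_i=0\Bigr\}.
\]

Let $\tau$ be the cyclic permutation of the coordinates of $\ZZ^4$. The integer matrix $1-\tau$ has zero row and column sums, so it defines a flux
\[
G\in A_3\otimes A_3\subset\Lambda\otimes\Lambda.
\]
The operator $G^\dagger G=GG^\dagger$ vanishes on $\Sigma^\perp$. On $\Sigma$ it equals $2-\tau-\tau^{-1}$, with eigenvalues $2,2,4$. Therefore $G$ is smooth and $Q(G)=4$.
\end{proof}

\subsection{Optimality}

\begin{proposition}
Every stabilizing flux on $\Lambda=\II_{3,q}$ has charge at least $4$.
\end{proposition}

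\begin{proof}
The number $2Q(G)$ is the square of $G$ in the even lattice $\Lambda\otimes\Lambda$, so $Q(G)$ is an integer. Suppose that $G$ is stabilizing and that $N=G^\dagger G$ has trace at most $6$. With $\widetilde N=GG^\dagger$, consider the primitive non-degenerate sublattices
\[
T=\Lambda\cap\im(N_\QQ),\qquad\widetilde T=\Lambda\cap\im(\widetilde N_\QQ).
\]
They have the same rank $r$. The product $\delta$ of the non-zero eigenvalues of $N$ is a positive integer, so $r\leq6$ by the inequality of arithmetic and geometric means. The kernels of $N$ and $\widetilde N$ are then definite of dimension greater than $3$, hence negative definite. Thus $T$ and $\widetilde T$ have signature $(3,r-3)$, and
\begin{equation}\label{eq:amgm}
r\,\delta^{1/r}\leq\tr N\leq6.
\end{equation}

If $Nx=0$, then $Gx$ is an isotropic vector in the kernel of $\widetilde N$, so $Gx=0$. Therefore $G$ factors through the orthogonal projection $\Lambda\to T^*$, which is surjective because $\Lambda$ is unimodular. Since $GN=\widetilde NG$, we get an injection $G\colon T^*\to\widetilde T$. Comparing Gram determinants,
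\begin{equation}\label{eq:det}
\delta=\frac{|\det G(T^*)|}{|\det T^*|}\geq|\det T|\,|\det\widetilde T|.
\end{equation}

An even lattice of odd rank has even determinant. By Milgram's formula, an even lattice of signature $(a,b)$ satisfies $a-b\equiv0\pmod8$ if its determinant is $\pm1$, and $a-b\equiv\pm1\pmod8$ if its determinant is $\pm2$. So for $r=3,4,5$, both factors on the right of \eqref{eq:det} are at least $4,3,2$, respectively. The left side of \eqref{eq:amgm} is then at least
\[
3\cdot16^{1/3},\qquad4\cdot9^{1/4},\qquad5\cdot4^{1/5},
\]
and each of these numbers exceeds $6$. If $r=6$, then \eqref{eq:amgm} forces all non-zero eigenvalues to equal $1$. In that case $T_\RR$ is an eigenspace of signature $(3,3)$, contrary to Definition~\ref{def:flux}.
\end{proof}

\end{document}
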